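\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\dgh}{d_\mathcal{GH}}
\newcommand{\dH}{d_\mathcal{H}}
\newcommand{\ms}{\mathcal{M}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{A short proof that Gromov-Hausdorff geodesics\\ are Hausdorff-realizable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\'emoli and Wan showed that the spaces along any geodesic in the Gromov-Hausdorff space $\ms$ can be placed in one compact metric space so that all their Hausdorff distances equal their Gromov-Hausdorff distances. We give a short proof that uses no result beyond Tychonoff's theorem. We first represent the geodesic by a Lipschitz family of pseudometrics on a single set $S$, and then write down the ambient metric on $S\times[0,1]$. No limit of metric spaces is taken. The first step also gives the second characterization of M\'emoli and Wan, namely that all geodesics in $\ms$ are dynamic.
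\end{abstract}

\section{Introduction}

The Gromov-Hausdorff distance, which goes back to Edwards \cite{Edw75} and Gromov \cite{Gro81}, compares two nonempty compact metric spaces by placing them in a third space:
\begin{equation}\label{eq:dgh}
\dgh(X,Y)\coloneqq\inf \dH^Z\big(\varphi(X),\psi(Y)\big).
\end{equation}
Here $\dH^Z$ is the Hausdorff distance in $Z$, and $\varphi$ and $\psi$ range over the isometric embeddings of $X$ and $Y$ into arbitrary metric spaces $Z$. We write $\ms$ for the resulting metric space of isometry classes. This note concerns the possibility of using one compact $Z$ for all the spaces along a geodesic in $\ms$.

\subsection{Geodesics in $(\ms,\dgh)$ and their realizations}

Ivanov, Nikolaeva and Tuzhilin \cite{INT16} proved that $\ms$ is a geodesic space. Explicit \emph{straight-line} geodesics, which interpolate two metrics linearly on an optimal correspondence, were given in \cite{CM18,IIT16}, and \cite{CM18} also contains geodesics that are not of this form. Ivanov and Tuzhilin \cite{IT19} realized straight-line geodesics as geodesics for a Hausdorff distance. M\'emoli and Wan \cite{MW23} then proved that every geodesic has such a realization in a compact space.

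The proof in \cite{MW23} approximates the geodesic by realizable ones, using the Urysohn space, Wasserstein spaces and geodesics in Hausdorff hyperspaces. It then passes to the limit by means of Gromov's precompactness theorem, the stability of hyperspaces and a generalized Arzel\`a-Ascoli theorem. Recently, M\'emoli, Rodr\'iguez-Mart\'in and Wan \cite{MRW26} proved the analogous statement for their arboreal distance between metric trees. They take an ultralimit of spaces that each realize finitely many times, and recover the slices at irrational times as Hausdorff limits. Both arguments take a limit of ambient spaces. Both must therefore show that the limit is compact and that the subsets found in it are copies of the original spaces.

\subsection{Our results}

\paragraph{Hausdorff-realizable geodesics.} We give a direct proof of \cite[Theorem 1]{MW23}.

\begin{restatable}[M\'emoli--Wan]{thm}{thmreal}\label{thm:real}
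Let $(X_t)_{t\in[0,1]}$ be a geodesic in $\ms$. There are a compact metric space $Z$ and isometric embeddings $\varphi_t:X_t\hookrightarrow Z$ such that
\[\dH^Z\big(\varphi_s(X_s),\varphi_t(X_t)\big)=\dgh(X_s,X_t)\quad\text{for all }s,t\in[0,1].\]
\end{restatable}

We first match up the points of all the spaces $X_t$ (Lemma \ref{lm:param}), and only then define the ambient metric, by a single formula (Lemma \ref{lm:metric}). The limiting process takes place inside the given compact spaces $X_t$. As a result, there are no approximating ambient spaces, no covering estimates and no limit sets to identify.

\paragraph{Dynamic geodesics.} In \cite{MW23}, the following result (Theorem 4 there) is deduced from Theorem \ref{thm:real} together with a description of Hausdorff geodesics. In our order of argument it is immediate from the first step.

\begin{restatable}[M\'emoli--Wan]{thm}{thmdyn}\label{thm:dyn}
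Let $(X_t)_{t\in[0,1]}$ be a geodesic in $\ms$. There is a set $\mathfrak R\subseteq\prod_{t\in[0,1]}X_t$ whose projection to $X_s\times X_t$ is an optimal correspondence for all $s,t\in[0,1]$.
\end{restatable}

\paragraph{Sources of the ideas.} The closest precursor of our proof is \cite[Theorem 2.1]{IT19}. It constructs a metric on $S\times[0,1]$ from a Lipschitz family of metrics $d_t$ on $S$, provided that each function $t\mapsto d_t(a,b)$ is monotone. Lemma \ref{lm:metric} removes this hypothesis by allowing longer chains, and the exchange of vertical for horizontal length in its proof comes from \cite{IT19}. Removing detours from chains is also the usual way to glue finitely many spaces along correspondences; see for instance \cite[Section 4]{Mik26}. The use of Tychonoff's theorem to combine finite choices is classical \cite{Got51}. Our contribution is to combine these ideas so that the product construction applies to every geodesic.

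\subsection{Organization of the paper}

Section \ref{sec:background} fixes terminology. Section \ref{sec:real} contains the whole proof of Theorem \ref{thm:real}. Section \ref{sec:dyn} proves Theorem \ref{thm:dyn} and, for completeness, the description of Hausdorff geodesics from \cite{MW23}. Section \ref{sec:discussion} comments on the scope of the method.

\section{Background material}\label{sec:background}

\paragraph{Geodesics.} A curve $\gamma:[0,1]\to M$ in a metric space is a \emph{geodesic} if it is $\rho$-Lipschitz for $\rho=d_M(\gamma(0),\gamma(1))$. The triangle inequality then forces $d_M(\gamma(s),\gamma(t))=\rho|s-t|$ for all $s,t$. We describe a curve in $\ms$ by choosing a representative $(X_t,d_{X_t})$ for each $t$.

\paragraph{Correspondences.} A \emph{correspondence} between $X$ and $Y$ is a set $R\subseteq X\times Y$ that projects onto both factors. Its \emph{distortion} is
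\[\dis(R)\coloneqq\sup\big\{|d_X(x,x')-d_Y(y,y')|:\ (x,y),(x',y')\in R\big\}.\]
We need the following consequence of \eqref{eq:dgh}:
\begin{equation}\label{eq:corr}
\text{if }\dgh(X,Y)<r,\text{ then some correspondence $R$ has }\dis(R)\le 2r.
\end{equation}
Indeed, embed $X$ and $Y$ in a common space at Hausdorff distance less than $r$, and let $R$ consist of the pairs at distance less than $r$. Conversely, every correspondence satisfies $\dis(R)\ge2\dgh(X,Y)$ \cite[Theorem 7.3.25]{BBI01}, and $R$ is called \emph{optimal} if equality holds. This converse is used only for Theorem \ref{thm:dyn}.

\section{Hausdorff-realizable geodesics}\label{sec:real}

\subsection{A common parametrization}

\begin{lemma}\label{lm:param}
Let $(X_t)_{t\in[0,1]}$ be a $\rho$-Lipschitz curve in $\ms$. There are a set $S$ and surjections $p_t:S\to X_t$ such that the pseudometrics $d_t(a,b)\coloneqq d_{X_t}(p_t(a),p_t(b))$ on $S$ satisfy
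\begin{equation}\label{eq:lip}
|d_s(a,b)-d_t(a,b)|\le 2\rho|s-t|\quad\text{for all }a,b\in S\text{ and }s,t\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ be the disjoint union of the $X_t$. Let $K$ be the set of all families of maps $(p_t:S\to X_t)_{t\in[0,1]}$ such that each $p_t$ is the identity on $X_t$. With the topology of pointwise convergence, $K=\prod_t X_t^{\,S\setminus X_t}$ is compact by Tychonoff's theorem, and each number $d_t(a,b)$ is a continuous function on $K$. For $\eps>0$ and $F=\{0=t_0<\dots<t_n=1\}$, consider the closed set $K(F,\eps)\subseteq K$ defined by
\[|d_s(a,b)-d_t(a,b)|\le 2\rho|s-t|+\eps\quad\text{for all }s,t\in F\text{ and }a,b\in\textstyle\bigcup_{u\in F}X_u.\]

This set is nonempty. By \eqref{eq:corr}, there are correspondences $R_i$ between $X_{t_{i-1}}$ and $X_{t_i}$ with $\dis(R_i)\le2\rho(t_i-t_{i-1})+\eps/n$. For each $j$ and each $a\in X_{t_j}$, start from $p_{t_j}(a)=a$ and work outwards in both directions, choosing the points $p_{t_i}(a)$ so that $(p_{t_{i-1}}(a),p_{t_i}(a))\in R_i$ for all $i$. Complete these choices arbitrarily to an element of $K$. For $a,b\in\bigcup_{u\in F}X_u$ we have $|d_{t_{i-1}}(a,b)-d_{t_i}(a,b)|\le\dis(R_i)$, and summing from $s$ to $t$ gives the required bound.

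The sets $K(F,\eps)$ shrink as $F$ grows and $\eps$ decreases, so any finitely many of them intersect. By compactness they have a common element, and this element satisfies \eqref{eq:lip}.
\end{proof}

\subsection{A metric on the product}

We let a traveller in $S\times[0,1]$ move horizontally at time $t$ at cost $d_t$, and vertically at cost $\rho$ per unit of time. A detour through other times never pays: a vertical round trip of height $\delta$ costs $2\rho\delta$, and by \eqref{eq:lip} it saves at most that much.

\begin{lemma}\label{lm:metric}
Let $(d_t)_{t\in[0,1]}$ be pseudometrics on a set $S$ satisfying \eqref{eq:lip}. There is a pseudometric $D$ on $S\times[0,1]$ such that, for all $a,b\in S$ and $s,t\in[0,1]$,
\begin{align}
D\big((a,s),(b,t)\big)&\le\rho|s-t|+d_t(a,b),\label{eq:upper}\\
D\big((a,t),(b,t)\big)&=d_t(a,b).\label{eq:slice}
\end{align}
\end{lemma}

\begin{proof}
A \emph{chain} from $(a,s)$ to $(b,t)$ consists of points $a=a_0,\dots,a_n=b$ of $S$ and times $s=t_1,\dots,t_n=t$ in $[0,1]$, not necessarily monotone, where $n\ge1$. Its \emph{cost} is
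\[\sum_{i=1}^n d_{t_i}(a_{i-1},a_i)+\rho\sum_{i=1}^{n-1}|t_{i+1}-t_i|.\]
Let $D((a,s),(b,t))$ be the infimum of these costs. The chain with points $a,a,b$ and times $s,t$ gives \eqref{eq:upper}. Since chains can be reversed and concatenated, $D$ is a pseudometric.

For \eqref{eq:slice}, it remains to show that a chain with $t_1=t_n=t$ costs at least $d_t(a_0,a_n)$. We use induction on $n$. For $n\le2$ this is the triangle inequality for $d_t$. For $n\ge3$, choose $i\in\{2,\dots,n-1\}$ maximizing $|t_i-t|$. Then $t_i$ is the largest or the smallest of all the times. After reversing the chain if necessary, we may therefore assume that $t_{i-1}$ lies in the closed interval between $t_i$ and $t_{i+1}$.

Put $\delta\coloneqq|t_i-t_{i-1}|$, and delete the time $t_i$ and the point $a_{i-1}$. The second term of the cost decreases by exactly $2\rho\delta$. The first increases by at most $2\rho\delta$, because the triangle inequality and \eqref{eq:lip} give
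\[d_{t_{i-1}}(a_{i-2},a_i)\le d_{t_{i-1}}(a_{i-2},a_{i-1})+d_{t_i}(a_{i-1},a_i)+2\rho\delta.\]
We obtain a chain with the same endpoints, one step fewer and no greater cost, and the induction hypothesis applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:real}}

\thmreal*

\begin{proof}
Put $\rho\coloneqq\dgh(X_0,X_1)$, and take $S$, $p_t$, $d_t$ and $D$ from the two lemmas. Let $Z$ be the metric space obtained from $(S\times[0,1],D)$ by identifying points at distance zero, and write $[a,t]$ for the class of $(a,t)$. By \eqref{eq:slice} and the surjectivity of $p_t$, the rule $\varphi_t(p_t(a))\coloneqq[a,t]$ defines an isometric embedding $\varphi_t:X_t\hookrightarrow Z$. By \eqref{eq:upper}, the points $[a,s]$ and $[a,t]$ are at distance at most $\rho|s-t|$ for every $a$. Hence
\[\dgh(X_s,X_t)\le\dH^Z\big(\varphi_s(X_s),\varphi_t(X_t)\big)\le\rho|s-t|=\dgh(X_s,X_t).\]

Finally, let $[a_k,t_k]$ be any sequence in $Z$. Pass to a subsequence along which $t_k$ converges to some $t$, and then to a further one along which $p_t(a_k)$ converges in the compact space $X_t$ to some point $p_t(a)$. By \eqref{eq:upper},
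\[D\big((a_k,t_k),(a,t)\big)\le\rho|t_k-t|+d_t(a_k,a)\longrightarrow0.\]
Thus $Z$ is compact.
\end{proof}

\section{Dynamic geodesics}\label{sec:dyn}

\thmdyn*

\begin{proof}
Apply Lemma \ref{lm:param} with $\rho=\dgh(X_0,X_1)$, and let $\mathfrak R\coloneqq\{(p_t(a))_{t\in[0,1]}:a\in S\}$. Its projection to $X_s\times X_t$ is a correspondence because $p_s$ and $p_t$ are surjective. By \eqref{eq:lip}, the distortion of this correspondence is at most $2\rho|s-t|=2\dgh(X_s,X_t)$.
\end{proof}

The same use of Tychonoff's theorem proves the Hausdorff displacement interpolation theorem \cite[Theorem 3]{MW23}, although we have not needed it.

\begin{proposition}[M\'emoli--Wan]
Let $(A_t)_{t\in[0,1]}$ be nonempty closed subsets of a compact metric space $X$, and put $\rho\coloneqq\dH^X(A_0,A_1)$. Then $t\mapsto A_t$ is a geodesic for $\dH^X$ if and only if there is a set $\mathfrak D$ of $\rho$-Lipschitz curves $[0,1]\to X$, closed under uniform limits, such that $A_t=\{\zeta(t):\zeta\in\mathfrak D\}$ for all $t$.
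\end{proposition}

\begin{proof}
If $\mathfrak D$ exists, then for all $s,t$ each point of $A_s$ is within $\rho|s-t|$ of $A_t$. Hence $t\mapsto A_t$ is $\rho$-Lipschitz, and so is a geodesic.

Conversely, let $\mathfrak D$ consist of all $\rho$-Lipschitz curves $\zeta$ with $\zeta(t)\in A_t$ for every $t$. This set is closed under uniform limits. Fix $u\in[0,1]$ and $x\in A_u$. For a finite set $F\subseteq[0,1]$ containing $u$, let $C(F)$ be the set of those $\zeta\in\prod_tA_t$ that satisfy $\zeta(u)=x$ and are $\rho$-Lipschitz on $F$. It is closed in the compact product. It is also nonempty: start at $x$ and work outwards through $F$ in both directions, moving each time to a nearest point of the next set. A step from time $s$ to time $t$ then has length at most $\dH^X(A_s,A_t)=\rho|s-t|$. The sets $C(F)$ shrink as $F$ grows, so they have a common element. This element is a curve in $\mathfrak D$ with $\zeta(u)=x$.
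\end{proof}

\section{Discussion}\label{sec:discussion}

\paragraph{Lipschitz curves.} The construction of $Z$ uses only that the curve is $\rho$-Lipschitz. Moreover, every chain from time $s$ to time $t$ costs at least $\rho|s-t|$. Thus every $\rho$-Lipschitz curve in $\ms$ has a realization in a compact space $Z$ with $\dH^Z(\varphi_s(X_s),\varphi_t(X_t))=\rho|s-t|$ for all $s,t$. The converse follows from \eqref{eq:dgh}. So the $\rho$-Lipschitz curves in $\ms$ are exactly the curves of isometry classes traced by Hausdorff geodesics of length $\rho$ in compact spaces.

\paragraph{Limits of the method.} Both lemmas use the linear order of $[0,1]$. They do not address the question in \cite{MW23} of realizing three arbitrary spaces simultaneously. We also make no claim about the results and conjectures of \cite{MW23} on Sturm's Gromov-Wasserstein distance.

\end{document}
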